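\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Infinitely many prime terms]{Elliptic divisibility sequences with infinitely many prime terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The primality conjecture for elliptic divisibility sequences is shown to fail over $\F_p(t)$ for every sufficiently large prime $p$. The proof is unconditional. The counterexamples lie on quadratic twists of constant curves, and they can have arbitrarily large height.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

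Let $R$ be either $\mathbb Z$ or the polynomial ring $\F_q[t]$, where $q$ is a power of an odd prime $p$. Take an elliptic curve $E$ with a Weierstrass equation over $R$, and a point $Q$ of infinite order with coordinates in the fraction field of $R$. Standard facts about elliptic curves are taken from \cite{aec}. For $n\ge1$ there is a reduced fraction
\begin{equation}\label{AnBn}
x(nQ)=\frac{A_n}{B_n^2},\qquad A_n,B_n\in R,
\end{equation}
in which $B_n$ is positive or monic. The denominators $B_n$ form the {\it elliptic divisibility sequence} attached to $Q$.

Chudnovsky and Chudnovsky \cite{chuds} searched such sequences for primes. Einsiedler, Everest and Ward \cite{eew} then put forward the {\it primality conjecture}: each sequence over $\mathbb Z$ has only finitely many prime terms. The reason to believe it is that $\log B_n$ grows like $n^2$, so the chances that the terms are prime have a finite sum. Everest, Miller and Stephens \cite{ems} proved the conjecture when $Q$ lifts to a rational point through a non-trivial isogeny. Uniform versions of that result appear in \cite{eims}.

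Over $\F_q[t]$ the same reasoning makes the same prediction. A polynomial of degree $\delta$ is prime with probability about $1/\delta$, and $\deg B_n$ grows like $n^2$ for $n$ prime to $p$. Ingram, Mah\'e, Silverman, Stange and Streng \cite{imsss} found sequences with infinitely many irreducible terms when the constant field is a number field. There almost every polynomial is irreducible, and they contrast this with finite constant fields, where behaviour like that over $\mathbb Z$ is to be expected. We will prove that the prediction is false over $\F_p[t]$ for all large $p$. As far as we know, these are the first elliptic divisibility sequences over a global field proved to contain infinitely many primes.

Start from an elliptic curve over $\F_q$,
$$E_0:\quad y^2=f(x)=x^3+a_2x^2+a_4x+a_6 .$$
Its quadratic twist by a non-zero $d\in\F_q[t]$ is
\begin{equation}\label{twist}
E:\quad y^2=x^3+a_2dx^2+a_4d^2x+a_6d^3 .
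\end{equation}
Given a non-constant $u\in\F_q[t]$, write $f(u)=dw^2$ with $d$ square-free and $w$ monic. Then (\ref{twist}) is minimal over $\F_q[t]$, and it carries the point of infinite order
$$Q_u=(du,\,d^2w).$$

\begin{example}\label{first}
Let $E_0$ be $y^2=x^3+x^2+2x$ over $\F_3$. In the sequence attached to $Q_t$, the terms $B_5$, $B_7$, $B_{29}$, $B_{31}$, $B_{53}$ and $B_{79}$ are all prime. The last has degree $3120$.
\end{example}

Put $a=q+1-\#E_0(\F_q)$. The curve $E_0$ is {\it ordinary} if $p\nmid a$. In that case $\Q(\sqrt{a^2-4q})$ is an imaginary quadratic field, called the {\it Frobenius field} of $E_0$.

\begin{definition}\label{rich}
Let $N(X)$ count the prime indices $\ell\le X$, with $\ell\nmid 2q$, at which the sequence attached to $Q_t$ has a prime term. Call $E_0$ {\it rich} if
$$\limsup_{X\to\infty}\frac{N(X)(\log X)^3}{X}>0 .$$
\end{definition}

\begin{theorem}\label{main}
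There is a set $\mathcal E$ of at most $500$ primes, containing $2$, with the following property. Suppose $p\notin\mathcal E$ and $q=p^k$ with $k$ coprime to $6$. Then every ordinary elliptic curve over $\F_q$ is rich, unless its Frobenius field is one of at most $331$ fields which depend only on $q$.
\end{theorem}

\begin{corollary}\label{cor}
For every sufficiently large prime $p$, the primality conjecture fails over $\F_p(t)$. Indeed, the sequence attached to $Q_t$ has infinitely many prime terms for every $E_0/\F_p$ outside at most $670$ isogeny classes.
\end{corollary}

There are about $4\sqrt p$ isogeny classes in all, so failure is the typical behaviour in this family. One might suspect that it happens only because $Q_t$ has very small height. The next result rules that out.

\begin{theorem}\label{height}
For every sufficiently large prime $p$ and every $m\ge0$, there is an elliptic divisibility sequence over $\F_p[t]$, coming from a minimal equation, which has infinitely many prime terms and satisfies
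$$\deg B_n=2^{m-1}(n^2-1)\quad\text{for all $n$ coprime to $2p$.}$$
\end{theorem}

Some restriction on $q$ and $E_0$ is unavoidable in Theorem \ref{main}, whichever twist and point are used.

\begin{theorem}\label{converse}
Let $Q$ be any $\F_q(t)$-rational point of infinite order on any twist {\rm(\ref{twist})} of $E_0$. Suppose $B_n$ is a prime power for infinitely many $n$ coprime to $p$. Then $E_0$ is ordinary and $q$ is a primitive root modulo infinitely many primes. In particular, $q$ is not a square.
\end{theorem}

So any example of this kind over $\F_p(t)$ proves the qualitative form of Artin's primitive root conjecture for $p$. Accordingly, our proof uses the method that Gupta and Murty \cite{gm} introduced for that conjecture, later refined by Heath-Brown \cite{hb}. We need Frobenius to generate $\F_{\ell^2}^*$ for primes $\ell$ which are inert in the Frobenius field. The closest earlier result is due to Cohen \cite{cohen}, who sifted $\ell-1$ and $\ell+1$ together. He showed that, among sufficiently many suitably independent elements of one quadratic field, some element has order at least $(\ell^2-1)/24$ for infinitely many inert $\ell$. A prime term requires the order to be exactly $\ell^2-1$. Also, the Frobenius elements over a given $\F_q$ all have the same norm, and they lie in different fields. We therefore deal with $\ell-1$ by varying $p$, and with $\ell+1$ by varying the curve. The prime $3$ is dealt with by sifting inside a Chebotarev class.

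\medskip
{\bf Scope.} The proof bounds the number of exceptions but does not locate them, so it does not certify any one named curve. All the examples have constant $j$-invariant. Nothing is claimed about curves with non-constant $j$-invariant, or about the conjecture over $\mathbb Z$.

\medskip
{\bf Nomenclature.} A prime of $\F_q[t]$ is a monic irreducible polynomial. The letter $\ell$ always denotes a rational prime which serves as an index, and $r$ denotes an auxiliary rational prime.

\section{Orbits and Orders}

Let $R_n\in\F_q(x)$ be the rational function with $x(nT)=R_n(x(T))$ on $E_0$. Its finite poles are the $x$-coordinates of the non-zero points of $E_0[n]$. For $n$ coprime to $2p$ we have $R_n=\phi_n/\psi_n^2$ in lowest terms. Here the division polynomial $\psi_n$ has degree $(n^2-1)/2$ and simple roots, and $\deg\phi_n=n^2$; see \cite[Exercise 3.7]{aec}.

The map $(x,y)\mapsto(x/d,\,y/d^{3/2})$ identifies the twist (\ref{twist}) with $E_0$ over $\F_q(t,\sqrt d)$. Hence a point $Q$ with $x(Q)=du$ has infinite order exactly when $u\in\F_q(t)$ is non-constant, and then
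\begin{equation}\label{xn}
x(nQ)=d\,R_n(u).
\end{equation}

\begin{lemma}\label{terms}
Let $u\in\F_q[t]$ be non-constant and let $n$ be coprime to $2p$. The term $B_n$ of the sequence attached to $Q_u$ is a constant multiple of $\psi_n(u)$.
\end{lemma}

\begin{proof}
No non-zero point is killed by both $2$ and $n$, so $\psi_n$ is coprime to $f\phi_n$. Substituting $u$ into a B\'ezout identity shows that $\psi_n(u)$ is coprime to $f(u)\phi_n(u)$. Since $d$ divides $f(u)$, the fraction $d\phi_n(u)/\psi_n(u)^2$ in (\ref{xn}) is reduced.
\end{proof}

When $u=t$, nothing is hidden at the infinite place. A minimal equation there has $x$-coordinate $t^{-4}x$, and $t^{-4}f(t)R_n(t)$ has no pole at infinity for $n$ coprime to $2p$.

The factorization of $\psi_\ell$ is governed by the action of Frobenius on $E_0[\ell]$; the possible patterns are studied in \cite{verdure}. Only the following case is needed.

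\begin{lemma}\label{criterion}
Let $\ell\nmid 2q$, and let $\gamma\in\F_{\ell^2}^*$ be the ratio of the two roots of $Z^2-aZ+q$ modulo $\ell$. Then $\psi_\ell$ is irreducible over $\F_q$ if and only if
\begin{enumerate}
\item[(a)] $a^2-4q$ is a quadratic non-residue modulo $\ell$,
\item[(b)] $q$ is a primitive root modulo $\ell$, and
\item[(c)] $\gamma^{(\ell+1)/r}\ne1$ for every odd prime $r$ dividing $\ell+1$.
\end{enumerate}
In that case Frobenius acts on $E_0[\ell]\simeq\F_{\ell^2}$ as multiplication by a generator of $\F_{\ell^2}^*$, and $\gamma$ has order $\ell+1$.
\end{lemma}

\begin{proof}
Let $\varpi$ be the $q$-power Frobenius acting on $E_0[\ell]$. Its characteristic polynomial is $Z^2-aZ+q$. The roots of $\psi_\ell$ correspond to the pairs $\pm T$ of non-zero points. So $\psi_\ell$ is irreducible exactly when the group $\langle\varpi,-1\rangle$ is transitive on the non-zero points.

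If (a) fails, $\varpi$ preserves a line and the group is not transitive. If (a) holds, $E_0[\ell]$ is a one-dimensional vector space over the field $\F_\ell[\varpi]\simeq\F_{\ell^2}$. Transitivity then means $\langle\varpi,-1\rangle=\F_{\ell^2}^*$. As $-1$ is a square in $\F_{\ell^2}$, this equality forces $\varpi$ to be a non-square. A non-square has even order, so $-1$ is one of its powers. Transitivity is therefore equivalent to $\varpi$ being a generator, that is, to
\begin{equation}\label{gen}
\varpi^{(\ell^2-1)/r}\ne1\quad\text{for every prime } r\mid\ell^2-1 .
\end{equation}
The two roots are $\varpi$ and $\varpi^\ell$, so $\varpi^{\ell+1}=q$ and $\varpi^{\ell-1}=\gamma^{\pm1}$. Thus (\ref{gen}) for the primes dividing $\ell-1$ is (b), and for the remaining primes it is (c).
\end{proof}

The next lemma is the counting argument of Matthews \cite{matthews} and of Gupta and Murty \cite{gm}.

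\begin{lemma}\label{small}
Let $\gamma_1,\dots,\gamma_{10}$ be multiplicatively independent elements of a number field, and let $Y\ge1$. Consider the prime ideals $\lambda$ at which the $\gamma_i$ are units whose residues generate a group of order at most $Y$. These ideals lie above $O(Y^{11/10})$ rational primes.
\end{lemma}

\begin{proof}
Put $H=\lfloor Y^{1/10}\rfloor$, so that $(H+1)^{10}>Y$. By the box principle, each such $\lambda$ satisfies $\prod\gamma_i^{e_i}\equiv1\bmod\lambda$ for some non-zero integer vector with all $|e_i|\le H$. Fix a positive integer $b$ such that every $b\gamma_i^{\pm1}$ is an algebraic integer. Then
$$b^{10H}\Big(\prod\gamma_i^{e_i}-1\Big)$$
is a non-zero algebraic integer lying in $\lambda$. Its norm has absolute value $\exp(O(H))$, and so has $O(H)$ prime factors. There are $O(H^{10})$ vectors to consider.
\end{proof}

Two results from analytic number theory will be used. The first is a special case of a theorem of M.~R.~Murty and V.~K.~Murty \cite{mm}.

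\begin{proposition}\label{bv}
Let $L/\Q$ be a finite Galois extension with group $G$. Let $C$ be a conjugacy class which meets an abelian subgroup of index $2$. Write $\pi_C(X;n,c)$ for the number of primes $\ell\le X$ with Frobenius class $C$ and $\ell\equiv c\bmod n$, and put
$$\Delta(X,n)=\max_{(c,n)=1}\Big|\pi_C(X;n,c)-\frac{|C|}{|G|}\frac{\pi(X)}{\varphi(n)}\Big| .$$
For fixed $\theta<1/2$ and $A>0$,
$$\sum_{\substack{n\le X^\theta\\ L\cap\Q(\zeta_n)=\Q}}\Delta(X,n)\ll\frac{X}{(\log X)^A}.$$
\end{proposition}

The second is the lower bound in Rosser's sieve of dimension two, whose sifting limit is $4.83\ldots$; see \cite{iwaniec} or \cite[Chapter 11]{fi}.

\begin{proposition}\label{rosser}
Let $\mathcal P$ be a set of primes. Let $g$ be a multiplicative function with $0\le g(r)<1$ on $\mathcal P$ such that, for some constant $K$ and all $z>v\ge2$,
$$\prod_{\substack{v\le r<z\\ r\in\mathcal P}}(1-g(r))^{-1}\le\Big(\frac{\log z}{\log v}\Big)^2\Big(1+\frac{K}{\log v}\Big).$$
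Let $\mathcal A$ be a finite sequence of integers and let $W>0$. For square-free $n$ composed of primes in $\mathcal P$, write the number of terms of $\mathcal A$ divisible by $n$ as $g(n)W+\rho_n$. If $z$ is large in terms of $K$, then the number of terms with no prime factor in $\mathcal P$ below $z$ is at least
$$c_0W\prod_{\substack{r<z\\ r\in\mathcal P}}(1-g(r))-\sum_{n<z^{4.9}}|\rho_n| ,$$
where $c_0>0$ is an absolute constant and the sum is over such $n$.
\end{proposition}

Together these supply the indices at which prime terms will be found.

\begin{lemma}\label{indices}
Let $p_1,\dots,p_s$ be distinct primes, and let $\mathcal D$ be a finite set of non-zero integers. Let $\chi:\Q^*/\Q^{*2}\to\{\pm1\}$ be a homomorphism with $\chi(-3)=1$ and $\chi(5)=-1$. For all large $X$ there are $\gg X/(\log X)^3$ primes $\ell\le X$ such that
\begin{enumerate}
\item[(i)] $\big(\frac D\ell\big)=\chi(D)$ for every $D\in\mathcal D$,
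\item[(ii)] $\ell\equiv1\bmod3$ and no $p_i$ is a cube modulo $\ell$, and
\item[(iii)] every prime factor of $\ell^2-1$ other than $2$ and $3$ is at least $X^{1/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be $120$ times the product of the primes $r\ge7$ which divide some $p_i$ or some member of $\mathcal D$. For odd $r$ put $r^*=(-1)^{(r-1)/2}r$. Choose a reduced class $c$ modulo $M$ as follows. Modulo $8$, take the class in which $\big(\frac{-1}\ell\big)=\chi(-1)$ and $\big(\frac2\ell\big)=\chi(2)$. Take $c\equiv1\bmod3$ and $c\equiv2\bmod5$. For each $r\ge7$ dividing $M$, take
$$\Big(\frac cr\Big)=\chi(r^*),\qquad c\not\equiv\pm1\bmod r .$$
This can be done because there are at least three residues and three non-residues modulo $r$. The assumptions on $\chi$ give $\big(\frac cr\big)=\chi(r^*)$ for $r=3$ and $r=5$ as well.

Up to squares, each $D\in\mathcal D$ is a product of some of $-1$, $2$ and the $r^*$ with $r\mid M$. By quadratic reciprocity, every prime $\ell\equiv c\bmod M$ therefore satisfies (i). For such $\ell$, no prime $r\ge5$ dividing $M$ divides $\ell^2-1$.

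Now let
$$L=\Q\big(\zeta_M,\,p_1^{1/3},\dots,p_s^{1/3}\big),\qquad G=\operatorname{Gal}(L/\Q).$$
A rational number which is not a cube cannot become a cube in $\Q(\zeta_M)$, because each of its cube roots generates a non-normal cubic field. Kummer theory gives $\operatorname{Gal}(L/\Q(\zeta_M))\simeq(\mathbb Z/3\mathbb Z)^s$. Hence some $\sigma\in G$ sends $\zeta_M$ to $\zeta_M^c$ and moves every $p_i^{1/3}$. It fixes $\zeta_3$, so it permutes the three cube roots of each $p_i$ cyclically. Let $C$ be the conjugacy class of $\sigma$. Every prime $\ell\nmid M$ with Frobenius class $C$ satisfies $\ell\equiv c\bmod M$ and (ii).

The subgroup $\operatorname{Gal}(L/\Q(\zeta_3))$ is abelian of index $2$ and contains $\sigma$, so Proposition \ref{bv} applies. Also $L$ is unramified at the primes not dividing $M$, so $L\cap\Q(\zeta_n)=\Q$ whenever $n$ is coprime to $M$.

Let $\mathcal A$ consist of the numbers $\ell^2-1$, where $\ell\le X$ has Frobenius class $C$. Let $\mathcal P$ be the set of primes not dividing $M$. Take $W=|C|\pi(X)/|G|$ and $g(r)=2/(r-1)$. The hypothesis on $g$ in Proposition \ref{rosser} follows from Mertens' theorem. For square-free $n$ coprime to $M$, the condition $n\mid\ell^2-1$ places $\ell$ in one of $2^{\omega(n)}$ reduced classes, where $\omega(n)$ counts the prime factors of $n$. So $|\rho_n|\le2^{\omega(n)}\Delta(X,n)$.

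Trivially $\Delta(X,n)\ll X/\varphi(n)$ for $n\le X$. Sum over square-free $n\le X^{0.49}$ coprime to $M$. Cauchy's inequality and Proposition \ref{bv} with $A=12$ give
$$\sum|\rho_n|\ll\Big(X\sum\frac{4^{\omega(n)}}{\varphi(n)}\Big)^{1/2}\Big(\sum\Delta(X,n)\Big)^{1/2}\ll\frac{X}{(\log X)^4}.$$
With $z=X^{1/10}$, the main term in Proposition \ref{rosser} is $\gg X/(\log X)^3$. The primes $\ell$ which survive the sieve satisfy (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a prime $p>5$ {\it exceptional} if, for some $k$ coprime to $6$, there are $332$ ordinary curves over $\F_{p^k}$ which have distinct Frobenius fields and are not rich. We will show that fewer than $492$ primes are exceptional. The theorem follows on taking $\mathcal E$ to consist of these primes together with $2$, $3$ and $5$.

Suppose instead that $p_1,\dots,p_{492}$ are distinct exceptional primes. For each $i$, choose a power $q_i=p_i^{k_i}$ and curves $E_{ij}/\F_{q_i}$ as in the definition. Let $a_{ij}$ be the trace of $E_{ij}$, and put $D_{ij}=a_{ij}^2-4q_i$. For fixed $i$, the $D_{ij}$ are negative and distinct modulo squares. The subgroup of $\Q^*/\Q^{*2}$ generated by $-3$, $5$ and $p_i$ has four negative classes. So for each $i$ we can retain $328$ curves whose $D_{ij}$ lie outside that subgroup.

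The first step is to make the quadratic conditions compatible. Consider the finite subgroup of $\Q^*/\Q^{*2}$ generated by $-3$, $5$ and all the $p_i$ and $D_{ij}$. Choose a character $\chi$ of it uniformly at random, subject to $\chi(-3)=1$ and $\chi(5)=-1$. For fixed $i$, the event $\chi(p_i)=-1$ has probability $1/2$. Given that event, each $\chi(D_{ij})$ equals $-1$ with probability $1/2$, so the number of such $j$ has conditional mean $164$. If $\beta$ is the conditional probability that this number is at least $82$, then
$$164\le328\beta+82(1-\beta),$$
so $\beta\ge1/3$. The expected number of $i$ for which both events occur is therefore at least $492/6=82$. Fix a character attaining this bound, and extend it to $\Q^*/\Q^{*2}$. After renumbering,
\begin{equation}\label{signs}
\chi(p_i)=\chi(D_{ij})=-1\qquad(1\le i,j\le82).
\end{equation}
Only these values of $i$ and $j$ are used from now on.

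Let $\pi_{ij}$ and $\bar\pi_{ij}$ be the complex roots of $Z^2-a_{ij}Z+q_i$. Let $F$ be the number field generated by all these roots, and put $\gamma_{ij}=\bar\pi_{ij}/\pi_{ij}$. Since $a_{ij}$ is coprime to $q_i$, the two roots are coprime non-units. So $\gamma_{ij}$ is not a root of unity. An automorphism of $F$ fixes or inverts $\gamma_{ij}$ according as it fixes or negates $\sqrt{D_{ij}}$. For fixed $i$, the $\gamma_{ij}$ are thus non-zero eigenvectors in $F^*\otimes\Q$ for distinct characters of $\operatorname{Gal}(F/\Q)$. Hence $\gamma_{i1},\dots,\gamma_{i,82}$ are multiplicatively independent.

Apply Lemma \ref{indices} to $p_1,\dots,p_{82}$ and $\chi$, with $\mathcal D$ consisting of the $p_i$ and the $D_{ij}$. Next apply Lemma \ref{small} in $F$, with $Y=2X^{9/10}$, to every ten of the $p_i$. Do the same, for each $i$, to every ten of the $\gamma_{ij}$. Discard all the primes counted by that lemma. There are $O(X^{99/100})$ of them, so $\gg X/(\log X)^3$ primes $\ell\le X$ remain. Fix one of these, and a prime ideal $\lambda$ of $F$ above it. Since $(\ell\pm1)/2<X$, condition (iii) shows that each of $\ell-1$ and $\ell+1$ has at most nine prime factors greater than $3$.

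We now choose $i$. Let $r>3$ be a prime factor of $\ell-1$. The $r$th powers in $\F_\ell^*$ form a group of order $(\ell-1)/r\le Y$. As $\ell$ was not discarded, at most nine of the $p_i$ lie in this group. Letting $r$ vary rules out at most $81$ values of $i$, so one value is left. For that value, $p_i$ is not a square modulo $\ell$, by (\ref{signs}) and (i), and it is not a cube, by (ii). Therefore $p_i$ is a primitive root. The prime factors of $k_i$ exceed $3$, and they are below $X^{1/10}$ once $X$ is large. So $k_i$ is coprime to $\ell-1$, and $q_i$ is a primitive root too.

With $i$ fixed, we choose $j$. Each $D_{ij}$ is a non-residue modulo $\ell$, again by (\ref{signs}) and (i). The residue of $\gamma_{ij}$ modulo $\lambda$ is the ratio called $\gamma$ in Lemma \ref{criterion}. Let $r$ be an odd prime factor of $\ell+1$. Then $r\ne3$ because $\ell\equiv1\bmod3$, so $r\ge X^{1/10}$. The solutions of $Z^{(\ell+1)/r}=1$ in the residue field of $\lambda$ thus form a group of order at most $Y$. At most nine of the $\gamma_{ij}$ reduce into it. Letting $r$ vary rules out at most $81$ values of $j$, so one value is left.

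The curve $E_{ij}$ now satisfies (a), (b) and (c) of Lemma \ref{criterion}. By Lemma \ref{terms}, its sequence has a prime term at the index $\ell$. Write $N_{ij}$ for the counting function of $E_{ij}$ in Definition \ref{rich}. We have shown that
$$\sum_{1\le i,j\le82}N_{ij}(X)\gg\frac{X}{(\log X)^3}$$
for all large $X$. But no $E_{ij}$ is rich, so every summand is $o(X/(\log X)^3)$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p$ be larger than every member of the set $\mathcal E$ just constructed. An isogeny class over $\F_p$ is determined by its trace $a$. Since $p>5$, only the class with $a=0$ fails to be ordinary. In a given imaginary quadratic field, an integer of norm $p$ is unique up to units and conjugation. So each Frobenius field accounts for at most two traces, except that $\Q(\sqrt{-1})$ may account for four and $\Q(\sqrt{-3})$ for six. At most $1+2\cdot331+2+4<670$ classes can therefore contain a curve which is not rich.

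By Deuring's theorem, every integer $a$ with $|a|<2\sqrt p$ occurs as a trace; see \cite[Theorem 4.1]{waterhouse}. Hence rich curves exist when $p$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Write $x(Q)=du$, where $u\in\F_q(t)$ is non-constant. Let $\Sigma$ be the finite set of values taken by $u$ at infinity and at the zeros of $d$. Choose $n_0\ge3$ so that every point of $E_0(\overline\F_q)$ with $x$-coordinate in $\Sigma$ has order at most $n_0$.

Let $T\in E_0[n]$ have order greater than $n_0$. The map $u$ is surjective on the projective line over $\overline\F_q$, so $x(T)=u(\tau)$ for some $\tau$. As $x(T)\notin\Sigma$, the point $\tau$ is finite and $d(\tau)\ne0$. By (\ref{xn}), $\tau$ is a root of $B_n$.

Suppose $B_n$ is a prime power, where $n>n_0^2$ and $p\nmid n$. The roots of $B_n$ are all conjugate over $\F_q$. Hence so are the $x$-coordinates of the points of $E_0[n]$ of order greater than $n_0$. These points must then all have the same order. If $n$ were composite it would have a proper divisor greater than $n_0$, and every divisor of $n$ is the order of some point. So $n$ is a prime $\ell$, and $\psi_\ell$ is irreducible.

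By Lemma \ref{criterion}, $q$ is a primitive root modulo $\ell$, and $\gamma$ has order $\ell+1>6$. If $E_0$ were supersingular, $a^2/q$ would belong to $\{0,1,2,3,4\}$, by \cite[Theorem 4.1]{waterhouse}. The relation $\gamma+\gamma^{-1}=a^2/q-2$ would then force $\gamma$ to have order at most $6$. So $E_0$ is ordinary.
\end{proof}

\section{Examples of prime terms}

Substituting a high power of $t$ into an irreducible polynomial is a familiar way to make more of them. It was used by Hall \cite{hall} for twin primes, and more generally by Pollack \cite{pollack}. For division polynomials, one and the same substitution works at every index.

\begin{proposition}\label{subst}
Suppose $f$ has a root $e\in\F_q$. Let $\ell\nmid2q$, and suppose $\psi_\ell$ is irreducible over $\F_q$. Then $\psi_\ell(t^{2^m}+e)$ is irreducible over $\F_q$ for every $m\ge0$.
\end{proposition}

\begin{proof}
Put $\delta=(\ell^2-1)/2$ and $\kappa=\F_{q^\delta}$. Each root of $\psi_\ell$ generates $\kappa$ over $\F_q$. By Lemma \ref{criterion}, the $\delta$th power of Frobenius acts as $-1$ on $E_0[\ell]$. So no non-zero point of $E_0[\ell]$ has its $y$-coordinate in $\kappa$. In other words, $f$ takes a non-square value in $\kappa$ at every root of $\psi_\ell$.

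Let $\xi=x(T)$ be a root. Write $T=2T'$ with $T'\in E_0[\ell]$, and put $\eta=x(T')$. The duplication formula reads
$$\xi-e=\frac{\big((\eta-e)^2-f'(e)\big)^2}{4f(\eta)} .$$
The left side is non-zero because $T$ has odd order. Thus $\xi-e$ is a non-square in $\kappa$.

Since $\delta$ is even, $-1$ is a square in $\kappa$. So $\xi-e$ is not of the form $-4v^4$ with $v\in\kappa$ either. These two properties imply that $Z^{2^m}-(\xi-e)$ is irreducible over $\kappa$, by \cite[Chapter VI, Theorem 9.1]{lang}. A root of this binomial generates a field containing $\xi$, so it has degree $2^m\delta$ over $\F_q$. It is a root of $\psi_\ell(t^{2^m}+e)$, which has that same degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
For large $p$, more than $670$ isogeny classes over $\F_p$ have even trace. By the proof of Corollary \ref{cor}, one of them contains a rich curve $E_0$. Its number of points is even, so $f$ has a root $e\in\F_p$. Take $u=t^{2^m}+e$. Lemma \ref{terms} gives the stated degrees for the sequence attached to $Q_u$. Proposition \ref{subst} shows that $B_\ell$ is prime for each of the infinitely many $\ell\nmid 2p$ with $\psi_\ell$ irreducible.
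\end{proof}

In Example \ref{first} one can take $e=0$. So, for every $m$, the sequence attached to $Q_u$ with $u=t^{2^m}$ is prime at the same six indices, and its term $B_{79}$ has degree $3120\cdot2^m$.

Lemma \ref{criterion} tests a term without computing it. In the same example $a=-2$, so $a^2-4q=-8$ and $\gamma+\gamma^{-1}=-2/3$. Modulo $79$, the number $-8$ is a non-residue and $3$ is a primitive root. The only odd prime dividing $80$ is $5$, so it remains to check that $\gamma^{16}\ne1$. The values of $\gamma^n+\gamma^{-n}$ for $n=1,2,4,8,16$ are $52$, $16$, $17$, $50$, $49$. The last is not $2$, so $B_{79}$ is prime.

Table 1 was obtained in this way. For three curves, it lists all primes $\ell\ne p$ with $5\le\ell<100$ at which the sequence attached to $Q_t$ has a prime term.

\begin{center}
{\bf Table 1}\\[4pt]
\begin{tabular}{|c|c|c|l|}
\hline
$q$ & $f(x)$ & $a$ & Indices $\ell$\\
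\hline
$3$ & $x^3+x^2+2x$ & $-2$ & $5,\ 7,\ 29,\ 31,\ 53,\ 79$\\
$5$ & $x^3+x+1$ & $-3$ & $7,\ 17,\ 43,\ 73,\ 83$\\
$7$ & $x^3+3$ & $-5$ & $17,\ 41,\ 89$\\
\hline
\end{tabular}
\end{center}

\end{document}
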